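\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\phi}{\varphi}

\title{Collapsed CD meets CAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

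\begin{document}

\begin{abstract}
Let $X$ be a $CD(K,N)$ space, $N<\infty$, of dimension $n\ge2$ and with curvature at most $\kappa$ in the sense of Alexandrov. With no assumption on the reference measure $e^{-f}\cH^n$, we prove that the interior of $X$ has a locally square integrable curvature tensor. Almost everywhere the sectional curvatures are at least $K-(n-2)\kappa-\lambda$, where $\lambda$ is the second largest eigenvalue of $\Hess f-\frac{df\otimes df}{N-n}$. If $\lambda$ is bounded above, then $X$ is an Alexandrov space. The curvature bound and the exponent $2$ are optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a smooth weighted manifold $(M^n,g,e^{-f}\vol)$ with $\sec\le\kappa$ and $\Ric+\Hess f-\frac{df\otimes df}{N-n}\ge K$. Let $\lambda$ be the second largest eigenvalue of the form $\Hess f-\frac{df\otimes df}{N-n}$. Every tangent $2$-plane contains a unit vector $v$ on which this form is at most $\lambda$, and expanding $\Ric(v,v)$ gives $\sec\ge K-(n-2)\kappa-\lambda$. Kapovitch and Ketterer \cite[Theorem 1.1]{KK} proved the synthetic version of this inequality for $N=n$ and $f=0$. Here we prove it for every finite $N$ and every reference measure. In this generality $\lambda$ is unbounded, and the first task is to show that the space has a curvature tensor.

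Throughout the paper we assume that
\begin{equation}\label{eq:main}
\begin{gathered}
(X,d,m)\text{ is a complete metric measure space with }\supp m=X,\\
\text{which is }CBA(\kappa)\text{ and satisfies }CD(K,N)\text{ with }N<\infty .
\end{gathered}
\end{equation}
By work of Kapovitch, Kell and Ketterer \cite{KKK}, $X$ is a topological manifold with boundary, of some dimension $n\le N$. We always assume $n\ge2$ and denote the interior of $X$ by $M$. On $M$ the distance comes from a Riemannian metric $g$, and $m=e^{-f}\cH^n$ with $f$ locally Lipschitz. In distance charts $g$ is locally Lipschitz (see \cite{HZ} and Section~\ref{sec:hess}), so its curvature tensor $R$ and the Hessian of $f$ are defined as distributions. If $N=n$, then $f$ is constant and we read $\frac{df\otimes df}{N-n}$ as $0$.

\begin{theorem}\label{th:main}
Let $X$ satisfy \eqref{eq:main}.
\begin{enumerate}
\item The curvature tensor $R$ belongs to $L^2_{\loc}(M)$, and $\Hess f$ is a Radon measure with nonnegative singular part.
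\item Let $\Hess^{ac}f$ be the density of the absolutely continuous part of $\Hess f$, and let $\lambda(x)$ be the second largest eigenvalue, counted with multiplicity, of $\Hess^{ac}f-\frac{df\otimes df}{N-n}$ at $x$. Then for almost every $x\in M$ and every $2$-plane $\Pi\subset T_xM$
\[
K-(n-2)\kappa-\lambda(x)\le\sec(\Pi)\le\kappa .
\]
\item If $\lambda\le\lambda_0$ almost everywhere for a constant $\lambda_0$, then $K\le(n-1)\kappa+\lambda_0$ and $(X,d)$ is an Alexandrov space of curvature at least $K-(n-2)\kappa-\lambda_0$.
\end{enumerate}
\end{theorem}

The theorem of Kapovitch and Ketterer is part (3) with $N=n$, $f=0$ and $\lambda_0=0$. Note that part (3) restricts neither the largest eigenvalue nor the singular part of $\Hess f$, so $f$ need not be differentiable.

The lower bound is attained for every $N\ge n$. Indeed, a closed ball of radius less than $\pi/2$ around a point $p$ of the unit sphere, with the measure $(\cos d_p)^{N-n}\cH^n$, has $K=N-1$, $\kappa=1$ and $\lambda=N-n$. Example~\ref{ex:sharp} shows that, whenever $N>n$, the exponent $2$ cannot be increased and the second eigenvalue cannot be replaced by the third.

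Elliptic regularity turns part (1) into a statement about the metric.

\begin{corollary}\label{cor:harm}
Let $X$ satisfy \eqref{eq:main}. Then $M$ is covered by $g$-harmonic charts in which $g\in W^{2,2}_{\loc}$.
\end{corollary}

Put $a=(n-1)\kappa-K$. In the noncollapsed case the result of \cite{KK} reads $0\le\kappa-\sec\le a$. On closed spaces a bound of this kind holds in the quadratic mean for every measure.

\begin{theorem}\label{th:closed}
Let $X$ satisfy \eqref{eq:main} and be compact without boundary. Let $\sec_{\min}(x)$ be the smallest sectional curvature at $x$, and let $\kappa_+=\max\{\kappa,0\}$. Then $a\ge0$ and
\[
\frac1{\cH^n(X)}\int_X(\kappa-\sec_{\min})^2\,d\cH^n\le\binom n2\,a\,\bigl(a+(N-n)\kappa_+\bigr).
\]
\end{theorem}

The right hand side does not involve the weight, the diameter, the volume or the injectivity radius. Equality holds for surfaces of constant curvature $K$ when $K\le\kappa\le0$.

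We now compare these statements with earlier work. If $N=n$, the weight is constant \cite{KKK,BGHZ}. Conversely, Brena and Gennaioli \cite{BG} showed that an $RCD(K,N)$ space with measure $\cH^n$ is $RCD(K,n)$. In both situations \cite{KK} applies, and then $g\in W^{2,q}_{\loc}$ for all $q<\infty$ by the theory of Berestovskij and Nikolaev \cite{BN}. For a nonconstant weight, $X$ may have no lower Alexandrov bound \cite[Example 6.8]{KK}. In that case $g\in C^0\cap BV$ was proved in \cite{KKK}, and Honda and Zhang \cite[Theorem 1.2]{HZ} recently improved this to local Lipschitz continuity for spaces without boundary. Thus one derivative of $g$ was under control. Corollary~\ref{cor:harm} supplies the second, with the best possible exponent. Smooth weighted manifolds satisfying \eqref{eq:main} were studied by Kapovitch \cite{Kap}, and Fujioka and Tashiro \cite{FT} extended parts of \cite{KK,KKK} to Busemann spaces with the measure contraction property.

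The reason for the exponent $2$ is best seen on a smooth manifold. The form $P=(n-1)\kappa g-\Ric$ is the Ricci contraction of a curvature tensor with nonnegative sectional curvature. Every coordinate plane contributes to two diagonal entries of $P$, so
\begin{equation}\label{eq:idea}
0\le P\le\tfrac12(\tr P)\,g .
\end{equation}
Let $\sigma_2(P)=\frac12\bigl((\tr P)^2-|P|^2\bigr)$ be the second elementary symmetric function of the eigenvalues. The Bakry--\'Emery bound gives $P\le ag+\Hess f$, and therefore
\[
\tfrac14(\tr P)^2\le\sigma_2(P)\le\sigma_2(ag+\Hess f).
\]
By Bochner's formula, $2\sigma_2(\Hess f)$ is the sum of a divergence and $\Ric(\nabla f,\nabla f)$, and the latter is bounded above. So the $L^2$ norm of the curvature is controlled by \emph{first} derivatives of $f$. The divergence structure of $\sigma_2$ is classical and also underlies the theory of Hessian measures \cite{TW}.

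To run this argument on $X$ we need both curvature assumptions in distributional form. For the Ricci bound this is a local version of a result of Mondino and Ryborz \cite{MR}. For the sectional bound, Er\"os, Kunzinger, Ohanyan and Vardabasso \cite{EKOV} pass from distributional to Alexandrov bounds for $C^1$ metrics. We need the opposite direction, for a metric that is only Lipschitz. We obtain it by testing the Riccati equation of $d_p^2$ against a singular kernel and averaging over $p$. At that stage $R$ is only a measure. However, \eqref{eq:idea} is linear in $P$ and essentially survives mollification, so the argument above also excludes a singular part.

Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:hess} treats distance functions and distance charts, and Section~\ref{sec:distr} derives the distributional curvature bounds. Theorem~\ref{th:main} and Corollary~\ref{cor:harm} are proved in Section~\ref{sec:main}. Theorem~\ref{th:closed} and the example occupy Section~\ref{sec:closed}.

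\section{Preliminaries}\label{sec:prelim}

\subsection{Alexandrov curvature bounds}
We use the conditions $CD$, $RCD$, $CAT$, $CBA$ and $CBB$ as in \cite[Section 2]{KK}. Let $\sin_k$ solve $y''+ky=0$ with $y(0)=0$, $y'(0)=1$. Put $\cos_k=\sin_k'$, $\cot_k=\cos_k/\sin_k$ and $\md_k(r)=\int_0^r\sin_k$. Then $\md_k(r)$ is a smooth function of $r^2$, and
\begin{equation}\label{eq:cot}
r\cot_kr=1-\tfrac k3r^2+O(r^4).
\end{equation}
We write $d_p=d(p,\cdot)$ and $u_p=\frac12d_p^2$. For points $p$ and unit speed geodesics $\gamma$ in a small ball of a $CBA(\kappa)$ space, $u_p\circ\gamma$ is convex and
\begin{equation}\label{eq:cat}
(\md_\kappa\circ d_p\circ\gamma)''\ge\cos_\kappa\circ d_p\circ\gamma .
\end{equation}
The opposite inequality with $k$ in place of $\kappa$, for all $p$ and $\gamma$ in a small convex ball, is the $CBB(k)$ comparison in that ball.

\begin{theorem}[\cite{Pet}]\label{th:pet}
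If every point of a geodesic space has a neighborhood in which the $CBB(k)$ comparison holds, then the completion of the space is $CBB(k)$.
\end{theorem}

\subsection{Structure of CD+CAT spaces}

\begin{theorem}[\cite{KK,KKK}]\label{th:kkk}
Let $X$ satisfy \eqref{eq:main}.
\begin{enumerate}
\item $X$ is non-branching, and its small closed balls are compact, convex, $CAT(\kappa)$ and $RCD(K,N)$.
\item $X$ is a topological $n$-manifold with boundary, $n\le N$. Its interior $M$ is convex, geodesics in $M$ are locally extendible, and the geodesic tangent cone $T_x$ at each $x\in M$ is isometric to $\RR^n$.
\item $M$ has a $C^1$ structure and a continuous Riemannian metric inducing $d$.
\item The limit $\vartheta(x)=\lim_{s\to0}m(B_s(x))/(\omega_ns^n)$ exists and is locally Lipschitz on $M$, and $m|_M=\vartheta\cH^n$.
\end{enumerate}
\end{theorem}

See \cite[Theorem 6.2, Proposition 6.9]{KK} and \cite[Theorems 1.1 and 1.3, Lemma 3.4]{KKK}. The passage from $CAT$ to $CBA$ is discussed in the introduction of \cite{KKK}.

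Given $o\in M$, choose $\rho>0$ such that $Y=\bar B_{10\rho}(o)$ lies in $M$ and is as in (1), and $40\rho\sqrt{\kappa_+}<\pi$. Put $U=B_\rho(o)$. For $p,x\in Y$ and $t\in(0,1]$ let $\Phi_t(x)=\Phi^p_t(x)$ be the point of $[px]$ at distance $t\,d(p,x)$ from $p$. The map $\Phi_t\colon Y\to Y$ is $1$-Lipschitz by the $CAT(\kappa)$ condition and injective because $X$ is non-branching. The Brunn--Minkowski inequality \cite{Stu}, with one set shrinking to $p$, gives a constant $C$ such that
\begin{equation}\label{eq:mcp}
m(\Phi^p_t(A))\ge t^Cm(A)\qquad\text{for }p\in Y,\ t\in[\tfrac12,1]\text{ and Borel }A\subset Y.
\end{equation}
In particular $\vartheta(o)>0$. Indeed, take $y\in U$ with $\vartheta(y)>0$ and $p$ with $\Phi^p_{1/2}(y)=o$. Then $\Phi^p_{1/2}(B_s(y))\subset B_s(o)$, so $\vartheta(o)\ge2^{-C}\vartheta(y)$. Hence $f=-\log\vartheta$ is locally Lipschitz on $M$.

Let $\Delta_m$ be the Laplacian of the $RCD(K,N)$ space $Y$. The Bochner inequality of \cite{EKS} gives
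\begin{multline}\label{eq:be}
\int\Bigl(\tfrac12|\nabla h|^2\Delta_m\phi+\phi(\Delta_mh)^2+\langle\nabla\phi,\nabla h\rangle\Delta_mh\Bigr)dm\\
\ge\int\phi\Bigl(\tfrac1N(\Delta_mh)^2+K|\nabla h|^2\Bigr)dm
\end{multline}
for $h\in D(\Delta_m)$ and Lipschitz $\phi\ge0$ with $\Delta_m\phi\in L^\infty$. It is usually stated for $\Delta_mh\in W^{1,2}$. The form above follows by integrating by parts and approximating $h$ with the heat flow.

\subsection{Calculus for metrics of low regularity}\label{sub:calc}
On an open subset of $\RR^n$ put
\[
\cL=\bigcap_{q<\infty}L^q_{\loc},\qquad\cA=\bigcap_{q<\infty}W^{1,q}_{\loc},\qquad
\cD=\{\alpha+\partial_i\beta^i:\ \alpha,\beta^i\in\cL\}.
\]
For $\phi\in\cA$ and $T=\alpha+\partial_i\beta^i\in\cD$ define
\[
\phi T=\phi\alpha-\beta^i\partial_i\phi+\partial_i(\phi\beta^i)\in\cD .
\]
This is the limit of the products of $T$ with the mollifications of $\phi$. Hence it does not depend on the representation of $T$, it is nonnegative if $\phi$ and $T$ are, and it is the usual product if $T$ is a measure.

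Let $g$ be a Riemannian metric with coefficients in $\cA$. Its Christoffel symbols $\Gamma$ lie in $\cL$. The components of $R$ and $\Ric$, and those of $\Hess h=D^2h-\Gamma\cdot Dh$ for $h\in\cA$, lie in $\cD$. Our sign convention is $R(w,v,v,w)=\sec(v,w)|v\wedge w|^2$. The products $\cA\times\cA\to\cA$, $\cL\times\cL\to\cL$, $\cA\times\cD\to\cD$ and the derivatives $\cA\to\cL\to\cD$ are continuous. So an identity of smooth Riemannian geometry built from these operations remains true, by mollification of the data.

We need two such identities. Let $f\in\cA$, $\Delta_f=\Delta-\langle\nabla f,\nabla\cdot\rangle$ and $\Ric_f=\Ric+\Hess f$. For smooth $h$,
\begin{equation}\label{eq:bochner}
\tfrac12\Delta_f|\nabla h|^2-\langle\nabla h,\nabla\Delta_fh\rangle=|\Hess h|^2+\Ric_f(\nabla h,\nabla h).
\end{equation}
If $V=\nabla u$ has coefficients in $\cA$, then
\begin{equation}\label{eq:ric0}
\nabla_V\Hess u+(\Hess u)^2+R(\cdot,V,V,\cdot)=\Hess\bigl(\tfrac12|V|^2\bigr).
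\end{equation}

Finally, $R$ and $\Hess h$ transform as tensors under $C^1$ changes of coordinates whose derivatives lie in $\cA$. Indeed, for vector fields $Z_i$ with coefficients in $\cA$ we have $\Hess h(Z_1,Z_2)=Z_1(Z_2h)-(\nabla_{Z_1}Z_2)h$ and
\begin{multline*}
R(Z_1,Z_2,Z_3,Z_4)=Z_1\langle\nabla_{Z_2}Z_3,Z_4\rangle-Z_2\langle\nabla_{Z_1}Z_3,Z_4\rangle-\langle\nabla_{[Z_1,Z_2]}Z_3,Z_4\rangle\\
-\langle\nabla_{Z_2}Z_3,\nabla_{Z_1}Z_4\rangle+\langle\nabla_{Z_1}Z_3,\nabla_{Z_2}Z_4\rangle,
\end{multline*}
and the derivative $Zb$ of $b\in\cL$ is described without coordinates by $\int\phi\,Zb\,d\vol=-\int b\Div(\phi Z)\,d\vol$.

\section{Bounds for the Hessian of distance functions}\label{sec:hess}

The Lipschitz continuity of $g$ is due to Honda and Zhang \cite{HZ} when $\partial X=\emptyset$. We give a direct proof, because we allow a boundary and need bounds for $u_p$ that are uniform up to $p$. The first step below is a variant of the volume argument for non-branching in \cite{KK}; see also \cite{FT}. We write $\log_xy\in T_x$ for the vector of length $d(x,y)$ tangent to $[xy]$.

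\begin{proposition}\label{prop:concave}
There is a constant $\Lambda$ such that for all $p,x,y\in U$, $t\in(0,1]$ and all unit speed geodesics $\gamma$ in $U$
\begin{equation}\label{eq:bilip}
t^\Lambda d(x,y)\le d(\Phi^p_tx,\Phi^p_ty)\le d(x,y)\qquad\text{and}\qquad 0\le(u_p\circ\gamma)''\le\Lambda .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{1.} We have $|f\circ\Phi_t-f|\le C(1-t)$ on $Y$. So \eqref{eq:mcp} gives $\Lambda\ge1$ with $\cH^n(\Phi_t(A))\ge t^\Lambda\cH^n(A)$ for $t\in[\frac12,1]$. Since $\Phi_s\circ\Phi_t=\Phi_{st}$, it suffices to prove the first inequality when $t^\Lambda\ge\frac34$.

Let $x\ne y$ be close to a given point of $Y^\circ=B_{10\rho}(o)$. Put $s=d(x,y)/2$ and $\delta=d(\Phi_tx,\Phi_ty)$. The images of $B_s(x)$ and $B_s(y)$ are disjoint subsets of $B_{s+\delta}(\Phi_tx)$. By Theorem~\ref{th:kkk}(3), small balls have almost Euclidean volume, locally uniformly. Hence $(s+\delta)^n\ge\frac43s^n$, and $\Phi_t$ is locally bi-Lipschitz on $Y^\circ$. By invariance of domain it is a homeomorphism of $Y^\circ$ onto an open set. This set contains $U$, because geodesics extend.

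By the area formula, the product of the singular values of $d\Phi_t$ is at least $t^\Lambda$ almost everywhere. Each of them is at most $1$, so each is at least $t^\Lambda$. Thus the locally Lipschitz map $\Phi_t^{-1}$ increases lengths by a factor of at most $t^{-\Lambda}$. For $x,y\in U$ the geodesic $[\Phi_tx\,\Phi_ty]$ lies in $U$, and the first inequality follows.

\textbf{2.} Let $\gamma\colon[0,l]\to U$ run from $x$ to $y$, let $z$ be its midpoint, and let $h=u_p\circ\gamma$. The tangent cones are Euclidean, so the first variation formula \cite[II.3.6]{BH} shows that the convex function $h$ is differentiable, with $h'=-\langle\log_\gamma p,\gamma'\rangle$. The same formula gives, as $\tau\downarrow0$,
\[
(1-\tau)^\Lambda l\le d(\Phi_{1-\tau}x,z)+d(z,\Phi_{1-\tau}y)=l-\tau\bigl(h'(l)-h'(0)\bigr)+o(\tau).
\]
Hence $h'(l)-h'(0)\le\Lambda l$. This applies to every subsegment of $\gamma$.
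\end{proof}

\begin{proposition}\label{prop:charts}
$M$ has a $C^{1,1}$ atlas of distance charts and a locally Lipschitz metric $g$ inducing $d$. Every sufficiently small ball $\Omega\subset U$ around $o$ is relatively compact in a chart in which the functions $u_p$, $p\in\Omega$, are uniformly $C^{1,1}$. The fields $V_p=\nabla u_p$ satisfy
\begin{equation}\label{eq:V}
|V_p|^2=2u_p,\qquad t\tfrac d{dt}\Phi^p_t(x)=V_p(\Phi^p_tx),\qquad V_p(x)=x-p+O(|x-p|^2),
\end{equation}
uniformly in $p,x\in\Omega$.
\end{proposition}

\begin{proof}
\textbf{1.} By Proposition~\ref{prop:concave}, for $p,x,y\in U$
\begin{equation}\label{eq:taylor}
|u_p(y)-u_p(x)+\langle\log_xp,\log_xy\rangle|\le\tfrac\Lambda2d(x,y)^2 .
\end{equation}
Choose $p_1,\dots,p_n\in U$ such that the vectors $\log_op_i$ form a basis of $T_o$. Put $\Psi=(u_{p_1},\dots,u_{p_n})$, and define $L_x\colon T_x\to\RR^n$ by $L_xv=(-\langle\log_xp_i,v\rangle)_i$. Then
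\begin{equation}\label{eq:taylor2}
|\Psi(y)-\Psi(x)-L_x\log_xy|\le Cd(x,y)^2 .
\end{equation}
Geodesic directions are dense in the unit sphere of $T_x$. So for unit $e\in\RR^n$
\[
|L_x^*e|=\sup_{y\in U\setminus\{x\}}\Bigl(\frac{e\cdot(\Psi(y)-\Psi(x))}{d(x,y)}-Cd(x,y)\Bigr),
\]
and this is lower semicontinuous in $(x,e)$. Since $L_o$ is invertible, $L_x^{-1}$ exists and is bounded near $o$. By \eqref{eq:taylor2} and invariance of domain, $\Psi$ is a bi-Lipschitz map from a neighborhood of $o$ onto a Euclidean ball. We use it as a chart.

\textbf{2.} By \eqref{eq:taylor} and \eqref{eq:taylor2}, in this chart $u_p$ has at every point $x$ a first order expansion with differential $-\langle\log_xp,L_x^{-1}\cdot\rangle$ and with a uniform quadratic remainder. Hence $u_p$ is uniformly semiconvex and semiconcave, and so uniformly $C^{1,1}$. The same argument applies to the coordinates of any overlapping chart. Thus the atlas is $C^{1,1}$.

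Put $g_x(v,v)=|L_x^{-1}v|^2$. Then $V_p(x)=-L_x\log_xp$, and \eqref{eq:V} follows from \eqref{eq:taylor2}. As in \cite{AC,HZ}, we recover $g$ from the equations $g^{ij}\partial_iu_p\partial_ju_p=2u_p$. Choose $n(n+1)/2$ points $p\in U$ for which the tensors $du_p\otimes du_p$ at $o$ form a basis of the symmetric tensors. Near $o$ we obtain an invertible linear system for $g^{ij}$ with Lipschitz coefficients, so $g$ is Lipschitz there. By \eqref{eq:taylor2}, $g$ and $d$ give the same length to Lipschitz curves. Since $M$ is convex, $g$ induces $d$.
\end{proof}

In particular $\vol=\cH^n$. From now on we work in such a ball $\Omega$. It is convex, and we identify it with its image in the chart. For fixed $p\in\Omega$ we write
\[
r=d_p,\quad V=V_p,\quad E=\Hess u_p-g,\quad G=r^2g-du_p\otimes du_p,\quad B_k=E+\tfrac k3G .
\]
Constants $C$ may depend on $\Omega$ but never on $p$. The tensor $E$ is bounded and $G(w,w)=|V\wedge w|^2$. From $|V|^2=2u_p$ we get $Vr=r$, $\nabla_VV=V$ and $\nabla_VG=2G$. Hence \eqref{eq:ric0} becomes, for every $k\in\RR$, the Riccati equation
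\begin{equation}\label{eq:riccati}
\nabla_VB_k+B_k+E^2=kG-R(\cdot,V,V,\cdot)\qquad\text{in }\cD .
\end{equation}

We say that a statement holds along \emph{almost every ray} from $p$ if it holds along the curve $c(t)=\Phi^p_t(x)$, $0<t<1$, for almost every $x\in\Omega$.

\begin{lemma}\label{lem:rays}
Let $p\in\Omega$.
\begin{enumerate}
\item A Borel set $Z\subset\Omega$ is null if and only if $c^{-1}(Z)$ is null for almost every ray $c$.
\item If $\xi,\zeta\in L^\infty(\Omega)$ and $V\xi\le\zeta$ as distributions, then $t(\xi\circ c)'\le\zeta\circ c$ as distributions on $(0,1)$ for almost every ray $c$.
\item Let $h\in C^{1,1}(\Omega)$ and let $\gamma$ be a unit speed geodesic starting at $p$. If $g$, $du_p$ and $dh$ are differentiable at $\gamma(s)\ne p$, then $(h\circ\gamma)''(s)=\Hess h(\gamma'(s),\gamma'(s))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Fubini's theorem and \eqref{eq:bilip}, since the sets $\Phi_t(\Omega)$ exhaust $\Omega$ as $t\uparrow1$.

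For (2), let $\xi_\eps$ and $\zeta_\eps$ be mollifications. As $V$ is Lipschitz, the commutator lemma \cite[Lemma II.1]{DL} gives $V\xi_\eps\le\zeta_\eps+e_\eps$ with $e_\eps\to0$ in $L^1_{\loc}$. By \eqref{eq:bilip} and Fubini's theorem, along a subsequence the functions $\xi_\eps\circ c$, $\zeta_\eps\circ c$ and $e_\eps\circ c$ converge in $L^1_{\loc}(0,1)$ to $\xi\circ c$, $\zeta\circ c$ and $0$, for almost every $c$. Now pass to the limit, using $t(\xi_\eps\circ c)'=(V\xi_\eps)\circ c$.

For (3), put $W=\nabla r$. Then $(h\circ\gamma)'=(Wh)\circ\gamma$. At $\gamma(s)$ we have $W(Wh)=\Hess h(W,W)+dh(\nabla_WW)$ and $\nabla_WW=\frac12\nabla|W|^2=0$.
\end{proof}

\begin{corollary}\label{cor:lower}
$B_\kappa\ge-Cr^4g$ almost everywhere on $\Omega$.
\end{corollary}

\begin{proof}
Let $q$ range over a countable dense subset of $\Omega$. By \eqref{eq:V}, the directions at $x$ of the geodesics $[qx]$ are dense in the unit sphere. Apply \eqref{eq:cat} and Lemma~\ref{lem:rays}(3) to these geodesics, extended past $x$, with $h=\md_\kappa(r)$. This gives $\Hess\md_\kappa(r)\ge\cos_\kappa(r)g$ for almost every $x$. By the chain rule,
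\[
\Hess u_p\ge dr\otimes dr+r\cot_\kappa(r)\,(g-dr\otimes dr).
\]
The claim follows from \eqref{eq:cot}.
\end{proof}

\section{On the relation between synthetic and distributional bounds}\label{sec:distr}

The next proposition is a local form of one implication in \cite{MR}. For Lipschitz data the proof is short.

\begin{proposition}\label{prop:ricci}
On $\Omega$ the tensor $\Ric_f$ is a Radon measure, and
\[
\Ric_f\ge Kg+\frac{df\otimes df}{N-n}.
\]
If $N=n$, then $df=0$.
\end{proposition}

\begin{proof}
By \cite{Che}, the minimal weak upper gradient of a Lipschitz function is almost everywhere its slope, which on $\Omega$ is the norm of its Riemannian gradient. Integration by parts shows that every $h\in C_c^\infty(\Omega)$ lies in $D(\Delta_m)$, with $\Delta_mh=\Delta_fh\in L^\infty$. Apply \eqref{eq:be} to $h,\phi\in C_c^\infty(\Omega)$, use \eqref{eq:bochner}, and divide by the positive Lipschitz function $e^{-f}\sqrt{\det g}$. We get
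\begin{equation}\label{eq:be2}
\Ric_f(\nabla h,\nabla h)+|\Hess h|^2-\tfrac1N(\Delta_fh)^2\ge K|\nabla h|^2\qquad\text{in }\cD .
\end{equation}
By locality this holds for all smooth $h$. All terms but the first are locally bounded functions. Taking $h$ linear, we see that $\Ric_f$ is a Radon measure with nonnegative singular part.

Let $\Ric_f^{ac}$ be the density of its absolutely continuous part. Outside one null set, \eqref{eq:be2} holds pointwise, with $\Ric_f^{ac}$ in place of $\Ric_f$, for all quadratic polynomials $h$ with rational coefficients. By continuity it holds there for all quadratic polynomials. So at almost every point we may prescribe $\nabla h=v$ and $\Hess h=sg$, and we obtain
\[
\Ric_f^{ac}(v,v)+ns^2-\tfrac1N\bigl(ns-df(v)\bigr)^2\ge K|v|^2\qquad\text{for all }v\text{ and all }s\in\RR .
\]
If $N>n$, take $s=-df(v)/(N-n)$. If $N=n$, the left hand side is affine in $s$ with slope $2df(v)$, which must therefore vanish.
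\end{proof}

We use this to improve the bound on $E$ near $p$. The argument is a version of the mean curvature comparison of Wei and Wylie \cite{WW}.

\begin{lemma}\label{lem:E}
$|E|\le Cr$ almost everywhere on $\Omega$. Consequently $\partial_iV^j=\delta_i^j+O(r)$.
\end{lemma}

\begin{proof}
The trace of \eqref{eq:riccati} with $k=0$ is $V(\tr E)+\tr E+|E|^2+\Ric(V,V)=0$. Also $\Hess f(V,V)=V(Vf)-Vf$. So the bounded function $\xi=\tr E-Vf$ satisfies
\[
V\xi+\xi=-|E|^2-\Ric_f(V,V)-2Vf\le-Kr^2-2Vf\le Cr .
\]
Thus $V(r\xi)\le Cr^2$. Along almost every ray $r\xi$ tends to $0$ at $p$, so Lemma~\ref{lem:rays} gives $r\xi\le Cr^2$ almost everywhere. Hence $\tr E\le Cr$. Since $E\ge-Cr^2g$ by Corollary~\ref{cor:lower}, we get $|E|\le Cr$. Finally, $\partial_iV^j=\delta_i^j+E_i^j-\Gamma^j_{il}V^l$.
\end{proof}

Let $S$ be the curvature tensor of constant curvature $\kappa$ built from $g$, minus $R$. That is,
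\[
S(w,v,v,w)=\kappa|v\wedge w|^2-R(w,v,v,w).
\]

\begin{theorem}\label{th:upper}
For all constant coordinate vector fields $v,w$ on $\Omega$, the distribution $S(w,v,v,w)$ is nonnegative.
\end{theorem}

\begin{proof}
Fix $w$ and put $S_{jk}=S(w,\partial_j,\partial_k,w)$. Since $g$ is Lipschitz, $S_{jk}=\alpha_{jk}+\partial_i\beta^i_{jk}$ with bounded $\alpha$ and $\beta$. So
\begin{equation}\label{eq:pair}
S_{jk}[\psi]=\int\bigl(\alpha_{jk}\psi-\beta^i_{jk}\partial_i\psi\bigr)\,dx
\end{equation}
is defined for compactly supported $\psi\in W^{1,1}(\Omega)$.

\textbf{1.} Fix $p$, and put $B=B_\kappa$ and $b=B(w,w)$. By \eqref{eq:riccati},
\[
V^jV^kS_{jk}\ge(\nabla_VB)(w,w)+b=Vb+b-2B(\nabla_Vw,w).
\]
By Corollary~\ref{cor:lower} and Lemma~\ref{lem:E}, the form $B'=B+Cr^4g$ satisfies $0\le B'\le Crg$. Moreover $|\nabla_Vw|\le Cr$, because $\Gamma$ is bounded. The Cauchy--Schwarz inequality for $B'$ gives
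\[
2|B'(\nabla_Vw,w)|\le\tfrac12B'(w,w)+2B'(\nabla_Vw,\nabla_Vw)\le\tfrac12b+Cr^3 .
\]
Hence $V^jV^kS_{jk}\ge Vb+\frac12b-Cr^3$. In other words, for Lipschitz $\phi\ge0$ with compact support,
\begin{equation}\label{eq:test}
S_{jk}[\phi V^jV^k]\ge\int b\,\bigl(\tfrac12\phi-\partial_i(\phi V^i)\bigr)\,dx-C\int r^3\phi\,dx .
\end{equation}

\textbf{2.} Fix a nonnegative $\eta\in C_c^\infty(\Omega)$ and a smooth, strictly positive function $\theta$ on the Euclidean unit sphere. Constants may now depend on both. Let $p\in\supp\eta$, write $z=x-p$, and for small $\eps>0$ put
\[
\phi_\eps(z)=|z|^{-n}\,\theta\Bigl(\frac z{|z|}\Bigr)\Bigl(1-\frac{|z|}\eps\Bigr)_+ .
\]
Then \eqref{eq:test} holds for $\phi=\phi_\eps$. To see this, multiply $\phi_\eps$ by a cutoff which vanishes for $|z|\le\delta$, equals $1$ for $|z|\ge2\delta$, and has gradient $O(1/\delta)$. The function $\phi_\eps V^jV^k$ is $O(|z|^{2-n})$ and its gradient is $O(|z|^{1-n})$, so its truncations converge in $W^{1,1}$ as $\delta\to0$. On the right hand side we have $|b|\le C|z|$. So the term containing the gradient of the cutoff is $O(\delta)$, and the other terms converge by dominated convergence.

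For $0<|z|<\eps$ we have $z\cdot D\phi_\eps+n\phi_\eps=-|z|^{1-n}\theta/\eps$ and $|D\phi_\eps|\le C|z|^{-n-1}$. By \eqref{eq:V} and Lemma~\ref{lem:E},
\[
\tfrac12\phi_\eps-\partial_i(\phi_\eps V^i)=|z|^{-n}\,\theta\,\Bigl(\frac12+\frac{|z|}{2\eps}\Bigr)+O(|z|^{1-n}).
\]
For small $\eps$ this lies between $0$ and $C|z|^{-n}$. Since $b\ge-C|z|^4$, we conclude that
\begin{equation}\label{eq:eps3}
S_{jk}\bigl[\phi_\eps(\cdot-p)V_p^jV_p^k\bigr]\ge-C\eps^3\qquad\text{for all }p\in\supp\eta .
\end{equation}

\textbf{3.} The field $V_p(x)$ is jointly continuous in $(p,x)$, because the $u_p$ are uniformly $C^{1,1}$ and depend continuously on $p$. Put
\[
\psi^{jk}_\eps(x)=\eps^{-2}\int\eta(p)\,\phi_\eps(x-p)\,V_p^j(x)V_p^k(x)\,dp .
\]
By \eqref{eq:pair}, \eqref{eq:eps3} and Fubini's theorem, $S_{jk}[\psi_\eps^{jk}]\ge-C\eps$.

Write $V_p^jV_p^k=z^jz^k+Q^{jk}_p$. By \eqref{eq:V} and Lemma~\ref{lem:E}, $|Q_p|\le C|z|^3$ and $|D_xQ_p|\le C|z|^2$. The contribution of $Q_p$ to $\psi_\eps$ is therefore $O(\eps)$, and its gradient is at most $C\eps^{-2}\int_{|z|<\eps}|z|^{2-n}dz\le C$. The remaining part of $\psi^{jk}_\eps$ is the convolution of $\eta$ with $\eps^{-2}\phi_\eps z^jz^k$. This kernel is supported in $\{|z|\le\eps\}$, is bounded in $L^1$, and has integral
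\[
\Theta^{jk}=\frac16\int_{\mathbb S^{n-1}}\theta(y)\,y^jy^k\,dy .
\]
So the functions $\psi_\eps^{jk}$ are uniformly Lipschitz, are supported in a fixed compact set, and converge uniformly to $\Theta^{jk}\eta$. Their gradients then converge weakly-$*$ in $L^\infty$, and \eqref{eq:pair} yields $\Theta^{jk}S_{jk}[\eta]\ge0$. It remains to let $\theta$ converge to the Dirac measure in the direction of $v$.
\end{proof}

\section{CD+CAT implies square integrable curvature}\label{sec:main}

We will use that $0\le A\le A'$ implies $\sigma_2(A)\le\sigma_2(A')$, by monotonicity of the eigenvalues. We also need Bochner's formula in the following form, valid for a smooth metric, smooth $h$ and compactly supported $\chi$:
\begin{equation}\label{eq:reilly}
2\int\chi\,\sigma_2(\Hess h)\,d\vol=\int\Bigl(\chi\Ric(\nabla h,\nabla h)+\Hess\chi(\nabla h,\nabla h)-|\nabla h|^2\Delta\chi\Bigr)d\vol .
\end{equation}
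It follows from $2\sigma_2(\Hess h)=\Ric(\nabla h,\nabla h)+\Div\Div(\nabla h\otimes\nabla h)-\Delta|\nabla h|^2$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
\textbf{1.} \emph{$R$ is a measure.} The tensor $S$ has the algebraic symmetries of a curvature tensor. By polarization, each of its components is a linear combination of distributions $S(w,v,v,w)$. By Theorem~\ref{th:upper} these are nonnegative Radon measures. So $S=\hat S\mu$ for a nonnegative Radon measure $\mu$ and a locally $\mu$-integrable tensor $\hat S$. Using rational $v$ and $w$, we see that $\hat S$ has nonnegative sectional curvature $\mu$-almost everywhere.

Let $P=(n-1)\kappa g-\Ric=\hat P\mu$ be the Ricci contraction of $S$. For a $g$-orthonormal basis $(e_i)$ put $s_{ij}=\hat S(e_i,e_j,e_j,e_i)\ge0$. Then
\[
\hat P(e_1,e_1)=\sum_{j>1}s_{1j}\le\sum_{i<j}s_{ij}=\tfrac12\tr\hat P .
\]
As the basis is arbitrary, $\mu$-almost everywhere
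\begin{equation}\label{eq:P}
0\le\hat P\le\tfrac12(\tr\hat P)\,g\qquad\text{and}\qquad|\hat S|\le C\tr\hat P .
\end{equation}
By Proposition~\ref{prop:ricci}, $\Hess f=\Ric_f-\Ric$ is a measure too, and with $a=(n-1)\kappa-K$
\begin{equation}\label{eq:Pf}
P+\frac{df\otimes df}{N-n}\le ag+\Hess f .
\end{equation}

\textbf{2.} \emph{$R\in L^2_{\loc}$.} In this step traces, norms and $\sigma_2$ are Euclidean. Fix $x_0\in\Omega$ and make a linear change of coordinates so that $g(x_0)=I$. Since $g$ is continuous, \eqref{eq:P} gives $0\le P\le\frac34(\tr P)I$ near $x_0$. Since $\Gamma\cdot Df$ is bounded, \eqref{eq:Pf} gives $P\le D^2F$ for the Lipschitz function $F=f+C|x|^2$. These inequalities are linear with constant coefficients, so they pass to the mollifications:
\[
0\le P_\eps\le\tfrac34(\tr P_\eps)I,\qquad P_\eps\le D^2F_\eps .
\]
The first implies $|P_\eps|^2\le\frac34(\tr P_\eps)^2$. Therefore
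\[
(\tr P_\eps)^2\le8\sigma_2(P_\eps)\le8\sigma_2(D^2F_\eps).
\]
Let $\chi\ge0$ be a smooth cutoff supported near $x_0$. The Euclidean case of \eqref{eq:reilly} gives
\[
\int\chi\,(\tr P_\eps)^2dx\le C\,\|DF\|_{L^\infty}^2\int|D^2\chi|\,dx .
\]
This bound does not depend on $\eps$, so near $x_0$ the measure $\tr P$ has an $L^2$ density. By \eqref{eq:P} the same is true of $S$, and hence of $R$. The singular part of $\Hess f$ now equals that of $\Ric_f$, which is nonnegative. This proves (1).

\textbf{3.} \emph{The pointwise bounds.} By Steps 1 and 2, at almost every point $\sec\le\kappa$ and
\[
\Ric+\Hess^{ac}f-\frac{df\otimes df}{N-n}\ge Kg .
\]
Let $\Pi$ be a $2$-plane at such a point. It contains a unit vector $v$ orthogonal to a chosen top eigenvector of $\Hess^{ac}f-\frac{df\otimes df}{N-n}$. Then
\[
K-\lambda\le\Ric(v,v)\le\sec(\Pi)+(n-2)\kappa .
\]
This proves (2).

\textbf{4.} \emph{Hessian comparison.} Suppose $\lambda\le\lambda_0$, and put $k=K-(n-2)\kappa-\lambda_0$. By (2), $k\le\sec\le\kappa$ almost everywhere. In particular $K\le(n-1)\kappa+\lambda_0$, and $R$ is bounded. Fix $p\in\Omega$. By \eqref{eq:riccati},
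\[
\nabla_VB_k+B_k=T,\qquad T:=kG-R(\cdot,V,V,\cdot)-E^2,
\]
where $T$ is bounded and $T\le0$. So the derivative along $V$ of each component of $B_k$ is a bounded function. Apply Lemma~\ref{lem:rays}(2) to these components, with both signs. Along almost every ray $c$ the tensor $B_k$ then has a locally Lipschitz representative, which satisfies $t\nabla_{c'}B_k+B_k=T$. Here $\nabla_{c'}$ is defined by the bounded measurable coefficients $\Gamma\circ c$.

Let $w$ be any solution of the linear equation $\nabla_{c'}w=0$. It is bounded on $(0,1)$, and $\bigl(tB_k(w,w)\bigr)'=T(w,w)\le0$. Since $tB_k(w,w)\to0$ as $t\to0$, we get $B_k\le0$ along $c$. By Lemma~\ref{lem:rays}(1), almost everywhere on $\Omega$
\[
\Hess u_p\le dr\otimes dr+\bigl(1-\tfrac k3r^2\bigr)(g-dr\otimes dr).
\]

\textbf{5.} \emph{Triangle comparison.} Fix $k'<k$. By \eqref{eq:cot} we may shrink $\Omega$ so that $1-\frac k3r^2\le r\cot_{k'}r$ on $\Omega$ for all $p\in\Omega$. Then $h=\md_{k'}(r)$ satisfies $\Hess h\le\cos_{k'}(r)g$ almost everywhere. Let $q\in\Omega$. The function $h$ is $C^{1,1}$ along geodesics, so Lemma~\ref{lem:rays}(1) and (3) give
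\[
(h\circ\gamma)''\le\cos_{k'}(r\circ\gamma)
\]
as distributions along the unit speed geodesic $\gamma=[qx]$, for almost every $x\in\Omega$. Geodesics depend continuously on their endpoints, so this holds for every $x$. As $p$ and $q$ were arbitrary, the $CBB(k')$ comparison holds in $\Omega$.

The set $M$ is convex and dense in $X$. By Theorem~\ref{th:pet}, $X$ is $CBB(k')$. Letting $k'\uparrow k$ proves (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:harm}]
We follow DeTurck and Kazdan \cite{DK}. A Lipschitz metric has harmonic coordinates near every point \cite[Chapter III, \S9]{Tay}, and they lie in $W^{2,q}_{\loc}$ for all $q<\infty$ \cite[Chapter 9]{GT}. In these coordinates $g\in\cA$, and $\Ric\in L^2_{\loc}$ by Theorem~\ref{th:main} and Subsection~\ref{sub:calc}. Since $g^{kl}\Gamma^i_{kl}=0$, the coordinate formula for the Ricci tensor reads
\[
\partial_k(g^{kl}\partial_lg_{ij})=-2\Ric_{ij}+Q_{ij}(g,\partial g),
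\]
with $Q_{ij}$ quadratic in $\partial g$. The right hand side is in $L^2_{\loc}$. As $\partial g\in L^4_{\loc}$, the products of $\partial_lg_{ij}$ with the difference quotients of $g^{kl}$ are bounded in $L^2_{\loc}$. The energy estimate for the difference quotients of $g_{ij}$ therefore gives $g_{ij}\in W^{2,2}_{\loc}$.
\end{proof}

\section{Closed spaces and optimality}\label{sec:closed}

\begin{proof}[Proof of Theorem~\ref{th:closed}]
All integrals are taken with respect to $\vol=\cH^n$, and traces and $\sigma_2$ with respect to $g$.

\textbf{1.} The trace of \eqref{eq:Pf} gives $\Delta f+na\ge|\nabla f|^2/(N-n)$. The measure $\Delta f$ has total mass zero, since $X$ is closed. Hence
\begin{equation}\label{eq:gradf}
a\ge0\qquad\text{and}\qquad\int|\nabla f|^2\le n(N-n)\,a\,\cH^n(X).
\end{equation}
If $v$ is a unit vector in a plane of minimal curvature, then $P(v,v)\ge\kappa-\sec_{\min}$. By the min-max principle, the two largest eigenvalues of $P\ge0$ are at least $\kappa-\sec_{\min}$. Thus
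\begin{equation}\label{eq:min}
(\kappa-\sec_{\min})^2\le\sigma_2(P)\qquad\text{almost everywhere.}
\end{equation}

\textbf{2.} We work on a relatively compact part of a harmonic chart. There $f$ is Lipschitz, $D^2f$ is a measure by \eqref{eq:Pf}, and $\Gamma\in W^{1,2}$ by Corollary~\ref{cor:harm}. Let the subscript $\eps$ denote mollification, and put $A^\eps=ag+\Hess f_\eps$. Mollifying \eqref{eq:Pf} gives
\[
0\le P_\eps\le A^\eps+e^\eps g,\qquad e^\eps:=C\bigl(|(\Gamma\cdot Df)_\eps-\Gamma\cdot Df_\eps|+|g_\eps-g|\bigr).
\]
Since $Df$ is bounded and $\|\Gamma(\cdot-y)-\Gamma\|_{L^2}\le C|y|$, we have $\|e^\eps\|_{L^2}\le C\eps$. Also $\|D^2f_\eps\|_{L^1}\le C$ and $\|D^2f_\eps\|_{L^\infty}\le C/\eps$, so $\|A^\eps\|_{L^2}\le C\eps^{-1/2}$. It follows that the last two terms in
\[
\sigma_2(P_\eps)\le\sigma_2(A^\eps)+(n-1)e^\eps\tr A^\eps+\tbinom n2(e^\eps)^2
\]
tend to zero in $L^1$. Moreover,
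\[
\sigma_2(A^\eps)=\tbinom n2a^2+(n-1)a\Delta f_\eps+\sigma_2(\Hess f_\eps).
\]

Let $\chi\ge0$ have compact support in the chart and first derivatives in $\cA$. Formula \eqref{eq:reilly} holds for $g$, $\chi$ and $h=f_\eps$, by approximation of $g$ and $\chi$. We have $P_\eps\to P$ in $L^2$, and $Df_\eps\to Df$ boundedly almost everywhere. In the limit
\begin{multline*}
\int\chi\,\sigma_2(P)\le\int\chi\Bigl(\tbinom n2a^2+\tfrac12\Ric(\nabla f,\nabla f)\Bigr)\\
+\int\Bigl(\tfrac12\Hess\chi(\nabla f,\nabla f)-\tfrac12|\nabla f|^2\Delta\chi-(n-1)a\langle\nabla\chi,\nabla f\rangle\Bigr).
\end{multline*}

\textbf{3.} Sum this inequality over a finite partition of unity made of such functions $\chi$. The terms containing derivatives of $\chi$ cancel. Since $\Ric\le(n-1)\kappa_+g$, we obtain
\[
\int\sigma_2(P)\le\tbinom n2a^2\,\cH^n(X)+\tfrac{n-1}2\kappa_+\int|\nabla f|^2 .
\]
Together with \eqref{eq:gradf} and \eqref{eq:min} this proves the theorem.
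\end{proof}

We end with the example announced in the introduction. Like \cite[Example 6.8]{KK}, it is a conformal deformation of a disc whose negative curvature is compensated by a convex weight. Here the curvature blows up at interior points, and at the critical rate.

\begin{example}\label{ex:sharp}
Let $N>n\ge2$. We construct a compact $n$-dimensional space which is $CAT(0)$ and $CD(0,N)$, and for which $R\notin L^q_{\loc}(M)$ for every $q>2$.

For small $s>0$ put $L(s)=\log(1/s)$ and
\[
\phi(s)=\int_0^sL^{-2},\qquad F(s)=3\int_0^sL^{-1}.
\]
Where $L\ge2$, we have
\[
0\le\phi''\le\frac{\phi'}s=\frac1{sL^2}\qquad\text{and}\qquad\frac{F'}s\ge F''=\frac3{sL^2}.
\]
Let $\mathbb D=\{|x|\le r_0\}\subset\RR^2$ and $0<\delta\le r_0$. Put $s=\sqrt{|x|^2+\delta^2}$, $g_\delta=e^{2\phi(s)}|dx|^2$ and $f_\delta=F(s)$. We have $|ds|\le1$ and, for any function $h$,
\[
D^2(h(s))=h''\,ds\otimes ds+\frac{h'}s\,(I-ds\otimes ds).
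\]
So the Euclidean Laplacian $\Delta_0\phi(s)$ lies in $[0,2/(sL^2)]$, and $D^2f_\delta\ge3I/(sL^2)$. The Ricci tensor of $g_\delta$ is $-\Delta_0\phi(s)\,I$. The Christoffel symbols of $g_\delta$ and the differential $df_\delta$ are uniformly bounded. Hence
\[
\Ric+\Hess f_\delta-\frac{df_\delta\otimes df_\delta}{N-n}\ge\Bigl(\frac1{sL^2}-C\Bigr)I,
\]
where $C$ depends only on $N-n$. We fix $r_0$ so small that the right hand side is nonnegative for all $\delta\le r_0$.

The metric $g_\delta$ has nonpositive curvature. The circle $\partial\mathbb D$ is strictly convex, because the conformal factor increases radially. Therefore $(\mathbb D,g_\delta)\times[0,1]^{n-2}$, with the measure $e^{-f_\delta}\vol$, is $CAT(0)$ and $CD(0,N)$. As $\delta\to0$, the metrics and the weights converge uniformly, and both conditions pass to the limit \cite{BH,Stu}. The limit metric is smooth for $x\ne0$, and the curvature of its first factor is
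\[
-e^{-2\phi(|x|)}\Delta_0\phi(|x|)\le-\frac{c}{|x|\log^2|x|},\qquad c>0 .
\]
For $q>2$ this is not in $L^q$ near $x=0$. In particular, $g$ is not of class $W^{2,q}$ in harmonic charts around such points.

If $n\ge3$, the form $\Hess f-\frac{df\otimes df}{N-n}$ has rank at most two, so its third largest eigenvalue is at most $0$. Since the curvature is unbounded below, that eigenvalue cannot replace $\lambda$ in Theorem~\ref{th:main}.
\end{example}

\end{document}
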